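\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LP}{L^{\calP}_G}
\newcommand{\LQ}{L^{\calQ}_G}
\newcommand{\um}{\mathbf{1}}
\newcommand{\res}[1]{\left\langle #1\right\rangle}

\title{Exact periods and scissors congruence\\ for the polytopes of $\{1,3\}$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Osserman attached two rational polytopes $\calP_G$ and $\calQ_G$ to every graph $G$ with degrees in $\{1,3\}$, and asked three questions about the periods of their Ehrhart quasi-polynomials. Fernandes, de Pina, Ram\'irez Alfons\'in, and Robins answered them in part. We compute the quasi-polynomials and the vertices of both polytopes, and settle all three questions. For connected $G$, the period of $\calP_G$ is $4$ if $G$ has both a leaf and a cycle, and exactly $2$ otherwise. The period of $\calQ_G$ is always half as large. Period collapse occurs precisely for the cubic graphs other than the theta graph, $K_4$, and $K_{3,3}$.

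We then prove the Haase--McAllister conjecture for this family: every such collapse comes from a unimodular scissors congruence. The proof goes through an equidecomposability theorem for polytopes of denominator dividing $4$, in arbitrary dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Our graphs may have loops and parallel edges. Those in which every degree is $1$ or $3$ are the \emph{$\{1,3\}$-graphs}. While studying Mochizuki's dormant indigenous bundles, Liu and Osserman~\cite{LO} defined two polytopes $\calP_G$ and $\calQ_G$ for each such graph, and asked how the periods of their Ehrhart quasi-polynomials depend on $G$. The main theorem of Fernandes, de Pina, Ram\'irez Alfons\'in, and Robins~\cite{FPRR2} says that, for connected $G$, the period of $\calP_G$ is at most $2$ for trees and cubic graphs, and is $4$ in the remaining cases.

We determine the periods and denominators of both polytopes exactly. We also show that, whenever the period is smaller than the denominator, the polytope can be cut up and rearranged so that the smaller period becomes evident.

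\subsection{Period collapse and scissors congruence}

For a bounded set $A\subset\IR^d$ and a positive integer $t$, let $L_A(t):=|tA\cap\ZZ^d|$. The \emph{denominator} of a rational polytope $A$ is the least positive integer $D$ for which $DA$ has integer vertices. By Ehrhart's theorem, $L_A$ agrees with a polynomial on each residue class modulo $D$. The least modulus with this property is the \emph{period} of $A$. \emph{Period collapse} means that the period is smaller than $D$.

A \emph{unimodular map} has the form $x\mapsto Ux+b$ with $U\in GL_d(\ZZ)$ and $b\in\ZZ^d$. An \emph{open simplex} is the relative interior of a rational simplex of any dimension. Two sets are \emph{equidecomposable}, written $A\sim B$, if they can be partitioned into finitely many open simplices that correspond under unimodular maps. In that case $L_A=L_B$.

Haase and McAllister~\cite[Conjecture~3.2 and the paragraph after it]{HM} conjectured that this accounts for all period collapse: a polytope of period $N$ should be equidecomposable with a disjoint union of open simplices of denominator at most $N$. They also asked whether $L_A=L_B$ implies $A\sim B$. For rational polytopes it does not~\cite{TW}. For lattice polytopes it does, by Erbe, Haase, and Santos~\cite{EHS} in dimension three and by a recent theorem of Liu, Tang, and Tao~\cite{LTT} in general. A polytope with period collapse is never a lattice polytope, so that theorem does not cover the conjecture.

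\subsection{The two polytopes}

Let $G$ be a $\{1,3\}$-graph with edge set $E$. Its nodes of degree $1$ are \emph{leaves}. The others are \emph{internal} and form the set $I$. At an internal node $v$ with edges $a,b,c$, where a loop is listed twice, consider the triangle inequalities
\begin{equation}\label{eq:triangle}
 w_a\le w_b+w_c,\qquad w_b\le w_a+w_c,\qquad w_c\le w_a+w_b .
\end{equation}
The polytope $\calP_G\subset\IR^E$ is defined by \eqref{eq:triangle} and $w_a+w_b+w_c\le1$ at all internal nodes. The polytope $\calQ_G\subset\IR^E\times\IR^I$ is defined by \eqref{eq:triangle}, $w_a+w_b+w_c=2z_v$, and $z_v\le1$ at all internal nodes. If $G$ is a single edge, then $\calP_G=[0,\frac12]$ and $\calQ_G=[0,1]$. Forgetting $z$ maps $\calQ_G$ bijectively onto $2\calP_G$. Both polytopes have dimension $|E|$, since $(\frac14,\dots,\frac14)$ is interior to $\calP_G$.

We write $\LP$ and $\LQ$ for the two Ehrhart quasi-polynomials. We assume that $G$ is connected, except in Remark~\ref{rem:disconnected}. Throughout, $h$ is the number of leaves of $G$ and $k$ is its cyclomatic number. Counting degrees gives
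\[
 |I|=2k-2+h\qquad\text{and}\qquad |E|=3k-3+2h .
\]
Thus $G$ is a tree when $k=0$ and is cubic when $h=0$. The \emph{theta graph} $\Theta$ consists of two nodes joined by three edges.

\subsection{Main results and their context}

The following is \cite[Question~4.3]{LO}, in the three parts distinguished in~\cite{FPRR2}.

\begin{question}[Liu and Osserman]\label{qst:LO}
\textup{(a)} Does $\calP_G$ have period $2$ for every cubic graph $G$?
\textup{(b)} For which $G$ does $\calP_G$ have period collapse?
\textup{(c)} Is the period of $\calP_G$ always twice that of $\calQ_G$?
\end{question}

The paper~\cite{FPRR2} settles the case of trees. For cubic graphs it leaves open whether the period is $1$ or $2$, and it does not determine which of them have denominator $4$. It also leaves open the period of $\calQ_G$ when $G$ has a cycle.

\begin{thm}[the periods and denominators]\label{thm:periods}
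For a connected $\{1,3\}$-graph $G$, the periods and denominators are as follows.
\begin{center}\upshape
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{$\calP_G$} & \multicolumn{2}{c}{$\calQ_G$}\\
$G$ & period & denominator & period & denominator\\ \hline
a tree & 2 & 2 & 1 & 1\\
$\Theta$, $K_4$, or $K_{3,3}$ & 2 & 2 & 1 & 1\\
any other cubic graph & 2 & 4 & 1 & 2\\
a graph with a leaf and a cycle & 4 & 4 & 2 & 2
\end{tabular}
\end{center}
\end{thm}

So parts (a) and (c) have positive answers, and the third row answers part (b). The periods come from explicit formulas, whose computation is listed as an open problem in~\cite{FPRR1,FPRR2}, even for trees. Let $\res{F}$ denote the coefficient of $\theta^{-1}$ in the Laurent series of $F(\theta)$ at $0$. Let $\varepsilon_m(t)$ be $1$ if $m$ divides $t$, and $0$ otherwise. Put
\[
 r:=t+2,\qquad
 \tau(\theta):=\begin{cases}\tan(r\theta/2)&\text{if $t$ is even},\\ -\cot(r\theta/2)&\text{if $t$ is odd}.\end{cases}
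\]

\begin{thm}[the formulas]\label{thm:formulas}
Let $G$ be a connected $\{1,3\}$-graph with an internal node, and let $t\ge0$ be an integer. If $h=0$, then
\begin{align}
 \LQ(t)&=-2\Big(\frac r2\Big)^{k}\res{\frac{\cot r\theta}{\sin^{2k-2}\theta}},\label{eq:Qcubic}\\
 \LP(t)&=2^{-k}\LQ(t)+\varepsilon_2(t)\,(1-2^{-k})\Big(\frac r2\Big)^{k-1}.\label{eq:Pcubic}
\end{align}
If $h\ge1$, then
\begin{align}
 \LQ(t)&=\frac12\Big(\frac r2\Big)^{k}\res{\frac{1}{\sin^{2k-2}\theta}
   \left(\frac{\tan(r\theta/2)}{(1-\cos\theta)^h}+\frac{\tau(\theta)}{(1+\cos\theta)^h}\right)},\label{eq:Qleaf}\\
 \LP(t)&=\begin{cases}
   2^{1-k-h}\,\LQ(t)&\text{for odd $t$},\\[1mm]
   \displaystyle\Big(\frac r4\Big)^{k}\res{\frac{\tan(r\theta/2)}{\sin^{2k+2h-2}\theta}}
    +\varepsilon_4(t)\,(1-2^{-k})\Big(\frac r2\Big)^{k-1}&\text{for even $t$}.
  \end{cases}\label{eq:Pleaf}
\end{align}
\end{thm}

\begin{example}
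For a loop with one pendant edge, $h=k=1$. The theorem gives $\LQ(t)=\lfloor r^2/4\rfloor$. It also gives $\LP(t)=(r^2-1)/8$ for odd $t$, and $\LP(t)=r^2/8+\varepsilon_4(t)/2$ for even $t$.
\end{example}

The method behind Theorem~\ref{thm:formulas} is Verlinde's diagonalization of the fusion rules~\cite{Verlinde}, followed by a residue computation as in Zagier~\cite{Zagier}. Some of the formulas are known. Formula~\eqref{eq:Qcubic} is the classical Verlinde polynomial; see~\cite{JW,BGM} for its reading as a lattice point count, and Wakabayashi~\cite{Wak} for the corresponding formula for $\LP$ at odd $t$. The relations between $\LP$ and $\LQ$ for odd $t$ are from~\cite{LO}, and \eqref{eq:Pcubic} for even $t$ is from~\cite{FPRR2}. Hence Question~\ref{qst:LO}(a) also follows by combining these sources. Our derivation treats all $h$ and $k$ together.

Our second main result gives the geometric reason for the collapse.

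\begin{thm}[the scissors congruence]\label{thm:scissors}
Let $G$ be a connected $\{1,3\}$-graph. Each of $\calP_G$ and $\calQ_G$ is equidecomposable with a finite disjoint union of open simplices whose denominators divide its period. In particular, if $G$ is cubic, then $\calP_G$ can be rearranged into half-integral open simplices and $\calQ_G$ into integral ones.
\end{thm}

Scissors congruences between the polytopes of graphs with the same $h$ and $k$ were found in~\cite{FPRR1}. They cannot give Theorem~\ref{thm:scissors}, because all cubic graphs with $k\ge5$ lie in the third row of Theorem~\ref{thm:periods}. We use a general criterion instead. Call $A\subset\IR^d$ \emph{roomy} if it contains the interior of some $d$-dimensional rational polytope $\Pi$, where $\Pi$ contains a point of $\ZZ^d$ and a second point of $\frac12\ZZ^d$.

\begin{thm}[denominator four]\label{thm:four}
Let $d\ge2$, and let $A,B\subset\IR^d$ be roomy sets, each a finite disjoint union of open simplices with vertices in $\frac14\ZZ^d$. If $L_A(t)=L_B(t)$ for all $t\ge1$, then $A\sim B$.
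\end{thm}

This applies to any two $d$-dimensional polytopes with denominators dividing $4$ and a common Ehrhart quasi-polynomial $L$ such that $L(1)\ge1$ and $L(2)\ge2$. It therefore extends the theorem of~\cite{LTT} beyond lattice polytopes. The cancellation half of our proof follows their strategy, as explained in Section~\ref{sec:cancel}.

\subsection{Organization of the paper}

Section~\ref{sec:vertices} describes the vertices and finds the denominators. Section~\ref{sec:sums} expresses the two counting functions as sums of sines, and Section~\ref{sec:period} deduces Theorems~\ref{thm:formulas} and~\ref{thm:periods}. In Section~\ref{sec:scissors} we obtain Theorems~\ref{thm:four} and~\ref{thm:scissors} from two lemmas, whose proofs occupy Sections~\ref{sec:classes} and~\ref{sec:cancel}. Section~\ref{sec:further} lists what remains open.

\section{The vertices and the denominators}\label{sec:vertices}

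For $F\subseteq E$, let $\um_F$ be its characteristic vector. Loops and pairs of parallel edges count as cycles.

\begin{lem}[the vertices]\label{lem:vertices}
The vertices of $2\calP_G$ are the vectors $\frac12\um_F+\um_J$, where $F$ is the edge set of a possibly empty family of node-disjoint cycles, $J\subseteq E\setminus F$, and
\begin{itemize}
\item every internal node outside these cycles has degree $0$ or $2$ in $J$;
\item each of these cycles has an odd number of nodes incident with $J$.
\end{itemize}
\end{lem}

\begin{proof}
The case of a single edge is clear. Otherwise, $2\calP_G$ is defined by requiring at each internal node that $(w_a,w_b,w_c)$ lie in the tetrahedron with vertices $(0,0,0)$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$. In this tetrahedron,
\begin{equation}\label{eq:edges}
 w_c=0\ \Longrightarrow\ w_a=w_b,\qquad\quad w_c=1\ \Longrightarrow\ w_a+w_b=1,
\end{equation}
and its six edges are exactly the sets on which some coordinate is $0$ or $1$. So a point of the tetrahedron cannot have exactly one non-integer coordinate, and a point with three non-integer coordinates lies on at most one facet.

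Let $w$ be a vertex, let $F:=\{e:0<w_e<1\}$, and let $n_F$ be the number of internal nodes incident with $F$. At each of these nodes, the tight inequalities impose at most one linear condition on a perturbation of $w$ supported on $F$. Since $w$ is a vertex, $|F|\le n_F$. Each of these nodes has degree at least $2$ in $F$, so $n_F\le|F|$. Equality forces all these degrees to be $2$, and no edge of $F$ to end at a leaf. Thus $F$ consists of node-disjoint cycles.

Let $J:=\{e:w_e=1\}$. The first condition holds because the integer points of the tetrahedron are its vertices. Along a cycle of $F$, consecutive weights satisfy one of the two equations in \eqref{eq:edges}. If the second equation occurred an even number of times, we could perturb the weights on that cycle in both directions. So it occurs an odd number of times, and all weights on the cycle equal $\frac12$.

Conversely, a vector as in the statement lies in $2\calP_G\subseteq[0,1]^E$. Fixing its coordinates outside $F$ defines a face, and by \eqref{eq:edges} this face is a single point.
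\end{proof}

The next lemma is a special case of Lov\'asz's description of the graphs without two disjoint cycles~\cite{Lovasz}. We include the short argument.

\begin{lem}[two disjoint cycles]\label{lem:cycles}
The connected cubic graphs without two node-disjoint cycles are $\Theta$, $K_4$, and $K_{3,3}$.
\end{lem}

\begin{proof}
Let $G$ be such a graph, with $n$ nodes and a shortest cycle $C$ of length $g$. At most $2g$ edges meet $C$, and the others form a forest. If $n>g$, this gives $3n/2-2g\le n-g-1$, so $n\le2g-2$. The last inequality also holds if $n=g$, since $n$ is even. In particular $g\ge2$, and the values $g=2,3,4$ force $G=\Theta,K_4,K_{3,3}$, respectively. If $g\ge5$, the nodes of $C$ have distinct neighbors outside $C$, so $n\ge2g$, a contradiction. Conversely, the three listed graphs have $n<2g$.
\end{proof}

\begin{lem}[the denominators]\label{lem:denominators}
The denominators of $\calP_G$ and $\calQ_G$ are those listed in Theorem~\ref{thm:periods}.
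\end{lem}

\begin{proof}
At a vertex from Lemma~\ref{lem:vertices}, each sum $w_a+w_b+w_c$ is $0$, $1$, or $2$, and it is even if $F=\emptyset$. Hence the denominators of $\calP_G$ and $\calQ_G$ are $4$ and $2$ if some vertex has $F\ne\emptyset$. Otherwise they are $2$ and $1$.

A tree has no such vertex. If $G$ has a leaf and a cycle, take this cycle as $F$ and a shortest path from it to the leaf as $J$. If $G$ is cubic, the number of cycles in $F$ is even, because the degrees in $J$ have even sum. Any two node-disjoint cycles can serve as $F$, with a shortest path between them as $J$. Now apply Lemma~\ref{lem:cycles}.
\end{proof}

\section{Admissible labelings and sums of sines}\label{sec:sums}

Assume that $G$ has an internal node, and fix $t\ge0$. For $a,b,c\in\{0,\dots,t\}$, let $N(a,b,c)=1$ if $a,b,c$ satisfy the triangle inequalities and their sum is even and at most $2t$. Let $N(a,b,c)=0$ otherwise. Then
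\begin{equation}\label{eq:statesum}
 \LQ(t)=\sum_{w\in\{0,\dots,t\}^E}\ \prod_{v\in I}N(w_a,w_b,w_c).
\end{equation}
Doubling the integer points of $t\calP_G$ shows that $\LP(t)$ is the same sum, restricted to labelings with all entries even.

For $1\le j\le r-1$, put $\theta_j:=j\pi/r$ and
\[
 \psi_j:=\begin{cases}(1-\cos\theta_j)^{-1}&\text{if $j$ is odd},\\0&\text{if $j$ is even},\end{cases}
 \qquad\quad
 \chi_j:=\frac{\sin^2(\lfloor r/2\rfloor\theta_j)}{\sin^2\theta_j}.
\]

\begin{lem}[the sums of sines]\label{lem:sines}
With the convention $0^0=1$,
\begin{align*}
 \LQ(t)&=\Big(\frac r2\Big)^{k-1}\sum_{j=1}^{r-1}\frac{\psi_j^h}{\sin^{2k-2}\theta_j},\\
 \LP(t)&=\Big(\frac r2\Big)^{k-1}\bigg(2^{-k}\sum_{j=1}^{r-1}\frac{\chi_j^h}{\sin^{2k-2}\theta_j}
   +(1-2^{-k})\,\chi_{r/2}^h\bigg),
\end{align*}
where the term with $\chi_{r/2}$ is omitted when $r$ is odd.
\end{lem}

\begin{proof}
Let $S_j(a):=\sqrt{2/r}\,\sin((a+1)\theta_j)$ for $0\le a\le t$. These numbers form the discrete sine transform, an orthogonal matrix. We start from the identity
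\[
 \frac{\sin((a+1)\theta)\,\sin((b+1)\theta)}{\sin\theta}=\sum_{c}\sin((c+1)\theta),
\]
where $c=|a-b|,|a-b|+2,\dots,a+b$. For the terms with $c>2t-a-b$, the values of $c+1$ are symmetric about $r$. These terms therefore add up to zero at $\theta=\theta_j$. The remaining terms are those with $N(a,b,c)=1$. So $\sum_cN(a,b,c)S_j(c)=S_j(a)S_j(b)/S_j(0)$, and orthogonality gives
\begin{equation}\label{eq:verlinde}
 N(a,b,c)=\sum_j\frac{S_j(a)S_j(b)S_j(c)}{S_j(0)}.
\end{equation}

Substitute \eqref{eq:verlinde} into \eqref{eq:statesum}, with one index $j$ for each internal node. Summing over the label of an edge with internal ends gives $1$ if the indices at its ends agree, and $0$ otherwise. The internal nodes induce a connected graph, so all indices agree. Since $|I|=2k-2+h$, we get
\begin{equation}\label{eq:glued}
 \LQ(t)=\sum_jS_j(0)^{2-2k}\bigg(\sum_a\frac{S_j(a)}{S_j(0)}\bigg)^h.
\end{equation}
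The sum $\sum_{a=1}^{r-1}\sin a\theta_j$ equals $\cot(\theta_j/2)$ for odd $j$ and $0$ for even $j$. Hence the inner sum in \eqref{eq:glued} is $\psi_j$, which proves the first formula.

For even $a$ we have $S_{r-j}(a)=S_j(a)$. Define $T_j(a):=\sqrt2\,S_j(a)$ for $1\le j<r/2$, and $T_{r/2}(a):=S_{r/2}(a)$ if $r$ is even. There are $\lfloor r/2\rfloor$ indices and $\lfloor r/2\rfloor$ even labels, and $\sum_jT_j(a)T_j(b)=\sum_jS_j(a)S_j(b)$. So $T$ is again an orthogonal matrix. For even labels, \eqref{eq:verlinde} holds with $T$ in place of $S$. Consequently $\LP(t)$ is given by \eqref{eq:glued} with $T$ in place of $S$ and with $a$ even.

As $\sum_{i=0}^{M-1}\sin((2i+1)\theta)=\sin^2(M\theta)/\sin\theta$, the inner sum is now $\chi_j$. Thus
\[
 \LP(t)=\Big(\frac r4\Big)^{k-1}\sum_{1\le j<r/2}\frac{\chi_j^h}{\sin^{2k-2}\theta_j}+\Big(\frac r2\Big)^{k-1}\chi_{r/2}^h,
\]
with the last term omitted for odd $r$. The symmetry $\chi_{r-j}=\chi_j$ turns this into the second formula.
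\end{proof}

\begin{lem}[the residues]\label{lem:residues}
Let $f(\theta)=(1-\cos\theta)^{-\alpha}(1+\cos\theta)^{-\beta}$, where $\alpha,\beta$ are integers with $\alpha+\beta\ge1$, and let $m\ge1$ be an integer. Then
\begin{align}
 \sum_{\substack{0<j<r\\ j\ \mathrm{odd}}}f(\theta_j)&=\frac r4\res{f(\theta)\tan(r\theta/2)+f(\pi+\theta)\tau(\theta)},\label{eq:resodd}\\
 \sum_{0<j<r}\frac1{\sin^{2m}\theta_j}&=-r\res{\frac{\cot r\theta}{\sin^{2m}\theta}}.\label{eq:resall}
\end{align}
\end{lem}

\begin{proof}
The function $\frac r2f(\theta)\tan(r\theta/2)$ has period $2\pi$ and tends to zero uniformly as $|\mathrm{Im}\,\theta|\to\infty$. So its residues modulo $2\pi$ add up to zero. Apart from $0$ and $\pi$, its poles are $\pm\theta_j$ for odd $j$ with $0<j<r$, each with residue $-f(\theta_j)$. Since $\tan(r(\pi+\theta)/2)=\tau(\theta)$, we obtain \eqref{eq:resodd}. The same argument for $r\cot(r\theta)/\sin^{2m}\theta$, which has period $\pi$, gives \eqref{eq:resall}.
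\end{proof}

\section{The formulas and the periods}\label{sec:period}

\begin{proof}[Proof of Theorem~\ref{thm:formulas} (the formulas)]
If $h=0$, then $k\ge2$, and both formulas follow from Lemma~\ref{lem:sines} and \eqref{eq:resall}. Let $h\ge1$. For \eqref{eq:Qleaf}, apply \eqref{eq:resodd} with $\alpha=k+h-1$ and $\beta=k-1$. This is allowed because $\alpha+\beta=|I|\ge1$.

Suppose that $r$ is odd. Each pair $\{j,r-j\}$ has one odd member. For odd $j$ we have $\lfloor r/2\rfloor\theta_j=j\pi/2-\theta_j/2$, so $\chi_j=\cos^2(\theta_j/2)/\sin^2\theta_j=\psi_j/2$. Lemma~\ref{lem:sines} then gives $\LP(t)=2^{-k}\cdot2\cdot2^{-h}\LQ(t)$.

Suppose that $r$ is even. Then $\chi_j=1/\sin^2\theta_j$ for odd $j$, and $\chi_j=0$ for even $j$. In particular $\chi_{r/2}=\varepsilon_4(t)$. Apply \eqref{eq:resodd} with $\alpha=\beta=k+h-1$. Its two terms are equal, and \eqref{eq:Pleaf} follows.
\end{proof}

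\begin{proof}[Proof of Theorem~\ref{thm:periods} (the periods and denominators)]
By Lemma~\ref{lem:denominators}, only the periods remain, and they divide $4$ and $2$, respectively. Let $p_i$ be the polynomial giving $\LP(t)$ for $t\equiv i\pmod4$. Let $q_i$ be the polynomial giving $\LQ(t)$ for $t\equiv i\pmod2$. A single edge has $\LP(t)=\lfloor t/2\rfloor+1$ and $\LQ(t)=t+1$. For all other graphs we use Theorem~\ref{thm:formulas}, whose expressions are polynomials in $r$ on each residue class.

\medskip\noindent\textbf{Case 1.} $h=0$.
Formula \eqref{eq:Qcubic} is a single polynomial. By \eqref{eq:Pcubic}, $p_0=p_2\ne p_1=p_3$.

\medskip\noindent\textbf{Case 2.} $k=0$.
This case is in~\cite{FPRR2}. The polytope $\calQ_G$ is integral, so $q_0=q_1$, and $\calP_G$ is half-integral. By \eqref{eq:Pleaf}, $p_1(0)=2^{1-h}\ne1=p_0(0)$.

\medskip\noindent\textbf{Case 3.} $h\ge1$ and $k\ge1$.
By \eqref{eq:Pleaf},
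\begin{equation}\label{eq:p0p2}
 p_0-p_2=(1-2^{-k})(r/2)^{k-1}\ne0,
\end{equation}
so $\calP_G$ has period $4$. Since $\tan(x/2)+\cot(x/2)=2/\sin x$, formula \eqref{eq:Qleaf} gives
\begin{equation}\label{eq:q0q1}
 q_0-q_1=\Big(\frac r2\Big)^k\res{\frac1{\sin(r\theta)\,\sin^{2k-2}\theta\,(1+\cos\theta)^h}}.
\end{equation}
We have $1/\sin x=\sum_{i\ge0}\gamma_ix^{2i-1}$ with all $\gamma_i>0$. Hence \eqref{eq:q0q1} has leading term $2^{-k-h}\gamma_{k-1}r^{3k-3}$, and $\calQ_G$ has period $2$.
\end{proof}

We shall need one more consequence of the formulas.

\begin{lem}[the positivity]\label{lem:positive}
If $G$ is cubic, then $\LQ(t)$ is a polynomial in $t$ of degree $3k-3$ with nonnegative coefficients.
\end{lem}

\begin{proof}
Let $m=k-1$, and let $s(r)$ be the sum in \eqref{eq:resall}, so that $\LQ(t)=(r/2)^ms(r)$. The series $(\theta/\sin\theta)^{2m}$ and $1-x\cot x$ have positive coefficients in every positive even degree. Therefore $s(r)=c_0+\sum_{i=1}^mc_ir^{2i}$ with $c_1,\dots,c_m>0$. Since $s(2)=1$,
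\[
 \LQ(t)=\Big(\frac t2+1\Big)^m\Big(1+\sum_{i=1}^mc_i\big((t+2)^{2i}-2^{2i}\big)\Big).\qedhere
\]
\end{proof}

\section{Scissors congruence for $\{1,3\}$-graphs}\label{sec:scissors}

\subsection{Supporting lemmas}

A \emph{polyhedral set} is a finite disjoint union of open simplices in $\IR^d$. Such sets are closed under unions, intersections, and differences. The relation $A\sim B$ says that there is a bijection $A\to B$ that is unimodular on each part of a finite partition of $A$ into polyhedral sets. We say that $A$ \emph{embeds} in $B$ if $A$ is equidecomposable with a subset of $B$.

We write $A\sqcup B$ for the union of disjoint integer translates of $A$ and $B$. This operation makes the equivalence classes a commutative monoid. Let $[A]$ be the class of $A$ in its group completion. Thus $[A]=[B]$ if and only if $A\sqcup C\sim B\sqcup C$ for some polyhedral set $C$. The map $A\mapsto L_A$ extends to a homomorphism on this group.

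\begin{lem}[the classes]\label{lem:classes}
Let $A$ and $B$ be finite disjoint unions of open simplices with vertices in $\frac14\ZZ^d$. If $L_A=L_B$, then $[A]=[B]$.
\end{lem}

\begin{lem}[the cancellation]\label{lem:cancel}
Let $d\ge2$, and let $A,B\subset\IR^d$ be roomy polyhedral sets. If $[A]=[B]$, then $A\sim B$.
\end{lem}

Theorem~\ref{thm:four} follows at once from these two lemmas. We postpone their proofs and turn to the graphs.

\subsection{Proof of the scissors congruence}

\begin{proof}[Proof of Theorem~\ref{thm:scissors} (the scissors congruence)]
If the period equals the denominator, it suffices to triangulate the polytope using its own vertices. By Theorem~\ref{thm:periods}, we may therefore assume that $G$ is cubic. Let $d=|E|=3k-3\ge3$. We identify the linear span of $\calQ_G$ with $\IR^d$ by a basis of its lattice of integer points. Unimodular maps of this span extend to the ambient space.

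Both polytopes are disjoint unions of open simplices with vertices in $\frac14\ZZ^d$. They are roomy, since they contain the origin and the vertex of Lemma~\ref{lem:vertices} in which $F$ is empty and $J$ is a cycle. By Theorem~\ref{thm:four}, it suffices to find roomy unions of the required kind with the same counting functions.

We use the following fact. If a polynomial in $n$ has nonnegative coefficients and takes integer values for $n=0,1,2,\dots$, then it is a nonnegative integer combination of the $\binom nj$. Indeed, each power of $n$ is a nonnegative combination of the $\binom nj$, and the coefficients in this basis are finite differences at $0$.

By Lemma~\ref{lem:positive}, we can write $\LQ(n+1)=\sum_{j=0}^df_j\binom nj$ with nonnegative integers $f_j$ and $f_d>0$. The open simplex with vertices $0,e_1,\dots,e_j$ has $\binom nj$ integer points in its dilate by $n+1$. Take $f_j$ disjoint integer translates of it for each $j$. Their union is roomy and has counting function $\LQ$.

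For $\calP_G$, formula \eqref{eq:Pcubic} gives
\begin{align*}
 \LP(2n+1)&=2^{-k}\LQ(2n+1),\\
 \LP(2n+2)-\LP(2n+1)&=2^{-k}\big(\LQ(2n+2)-\LQ(2n+1)\big)+(1-2^{-k})(n+2)^{k-1}.
\end{align*}
By Lemma~\ref{lem:positive}, both are polynomials in $n$ with nonnegative coefficients. Write them as $\sum_{j=0}^db_j\binom nj$ and $\sum_{j=0}^{d-1}a_j\binom nj$, respectively, where the $a_j$ and $b_j$ are nonnegative integers and $b_d>0$.

The open simplex with vertices $0,\frac12e_1,\dots,\frac12e_j$ has $\binom nj$ integer points in its dilates by $2n+1$ and by $2n+2$. The open simplex with vertices $\frac12e_1,\dots,\frac12e_{j+1}$ has none in its dilate by $2n+1$, and $\binom nj$ in its dilate by $2n+2$. Take $b_j$ integer translates of the first and $a_j$ of the second, all disjoint. Their union is roomy and has counting function $\LP$.
\end{proof}

\begin{example}
Let $G$ consist of two loops joined by an edge. Then $\calP_G$ has the vertex $(\frac14,\frac14,\frac12)$, and $\LP(1),\LP(2),\dots$ begins $1,4,5,11,14,24,30$. The proof gives $(b_0,b_1,b_2,b_3)=(1,4,5,2)$ and $(a_0,a_1,a_2)=(3,3,1)$. So $\calP_G$ can be rearranged into $19$ half-integral open simplices.
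\end{example}

\begin{remark}\label{rem:disconnected}
For disconnected $G$, each polytope is the product of the polytopes of the components. Its denominator is the largest of their denominators, and its period is the largest of their periods. Indeed, \eqref{eq:p0p2} and \eqref{eq:q0q1} are positive for large $t$, so these differences cannot cancel in a product. Moreover, every tree or cubic component has $0<p_1(0)<1=p_0(0)$. Equidecompositions can be multiplied, and a product of simplices can be triangulated without new vertices. So Theorem~\ref{thm:scissors} and the positive answers to Question~\ref{qst:LO}(a) and~(c) hold for all $\{1,3\}$-graphs.
\end{remark}

\section{Lemma of the classes}\label{sec:classes}

For lattice simplices, Lemma~\ref{lem:classes} is a consequence of the theorem of Betke and Kneser~\cite{BK}. We use signed decompositions that lower the index, as in their work and in Barvinok's~\cite{Barvinok}. The point is that they can be chosen so that only the denominators $1$, $2$, and $4$ ever appear.

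The \emph{degree} of a vector in $\ZZ^{d+1}$ is its last coordinate. A list $v_0,\dots,v_j$ of linearly independent vectors in $\ZZ^{d+1}$ is \emph{good} if all its degrees lie in $\{1,2,4\}$. The positive combinations of such a list meet $\IR^d\times\{1\}$ in an open simplex, denoted by $\Delta(v_0,\dots,v_j)$. The \emph{index} of the list is the index of the group it generates in the lattice of integer points of its linear span. Every open simplex with vertices in $\frac14\ZZ^d$ comes from a good list.

\begin{proof}[Proof of Lemma~\ref{lem:classes} (the classes)]
\textbf{Step 1.} \emph{The class of the simplex of any good list is an integer combination of classes coming from good lists of index $1$.}

We use induction on $j$ and then on the index $\iota$. We may assume that the $v_i$ are primitive and that $\iota>1$. There is then a nonzero integer vector $\sum_i\lambda_iv_i$ with $0\le\lambda_i<1$. Subtract from it, one at a time, the vectors $v_i$ with $\lambda_i>0$. The degree starts positive, ends negative, and drops by $1$, $2$, or $4$ at each step. Its last positive value is therefore at most $4$. If that value is $3$, the next one is $-1$. So, after a change of sign if necessary, we find an integer vector
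\[
 u=\sum_i\mu_iv_i\quad\text{of degree $1$, $2$, or $4$, with all }|\mu_i|<1 .
\]

For $\mu_i\ne0$, replacing $v_i$ by $u$ gives a good list of index $|\mu_i|\,\iota<\iota$. Call its simplex $\Delta_i$, and let $\Delta:=\Delta(v_0,\dots,v_j)$. Up to scaling, the vectors $v_0,\dots,v_j,u$ satisfy only the linear relation $u-\sum_i\mu_iv_i=0$. The cone they generate has two triangulations, one for each sign. The maximal cones of each are obtained by omitting one vector whose coefficient in the relation has that sign~\cite[Section~2.4]{DRS}. Comparing the two partitions into open simplices shows that
\[
 [\Delta]+\sum_{\mu_i<0}[\Delta_i]-\sum_{\mu_i>0}[\Delta_i]
\]
is an integer combination of classes coming from shorter good lists. The induction hypothesis applies to these and to the $\Delta_i$.

\medskip\noindent
\textbf{Step 2.} \emph{We may also require that each of the degrees $1$ and $2$ occurs at most once.}

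Suppose that a good list of index $1$ contains $v$ and $v'$ of the same degree, either $1$ or $2$. Then $\Delta(v,v',\dots)$ is the disjoint union of
\[
 \Delta(v,v+v',\dots),\qquad \Delta(v+v',v',\dots),\qquad \Delta(v+v',\dots).
\]
All three lists are good and have index $1$. The pair formed by the numbers of vectors of degree $1$ and of degree $2$ decreases lexicographically, so the process stops. Call the resulting lists \emph{reduced}. The degrees in a reduced list are determined by their sum $s$.

\medskip\noindent
\textbf{Step 3.} \emph{Reduced lists with the same sum give unimodularly equivalent simplices.}

Let $v_0$ have the least degree $g$ in the list, so that $g$ divides all the degrees. If $j<d$, extend the list to a basis of $\ZZ^{d+1}$. By the Euclidean algorithm, we may assume that the added vectors have degrees $c,0,\dots,0$. Here $c$ is coprime to $g$, so $c\equiv\pm1\pmod g$. By changing a sign and adding a multiple of $v_0$, we make $c=1$.

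Two reduced lists with the same sum thus extend to bases with the same degrees. The linear map that matches these bases preserves the last coordinate. It therefore restricts to a unimodular map between the two simplices.

\medskip\noindent
\textbf{Step 4.} We now have $[A]-[B]=\sum_sc_s[\Delta_s]$, where $\Delta_s$ comes from a reduced list of sum $s$. Since the index is $1$, the number $L_{\Delta_s}(t)$ counts the combinations of this list that have positive integer coefficients and degree $t$. It is $0$ for $t<s$ and $1$ for $t=s$. Hence the functions $L_{\Delta_s}$ are linearly independent, and $L_A=L_B$ forces every $c_s$ to vanish.
\end{proof}

\section{Lemma of the cancellation}\label{sec:cancel}

Liu, Tang, and Tao~\cite[Theorem~2.2]{LTT} proved Lemma~\ref{lem:cancel} for lattice polytopes. They shrink the common summand and then embed it in a polytope containing the segment $[0,e_1]$. Since $\calP_G$ has only one lattice point, we need a version for the segment $[0,\frac12e_1]$. Lemma~\ref{lem:shrink} below and its proof come from their Lemma~3.1. The argument with two shear directions in Lemma~\ref{lem:embed} is their Lemma~4.1. We include all proofs.

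\subsection{Supporting lemmas}

\begin{lem}[the shrinking]\label{lem:shrink}
Suppose that $A\sqcup C\sim B\sqcup C$. This relation persists when finitely many rational points are deleted from $C$. Moreover, for each $\eta>0$, it holds with $C$ replaced by some polyhedral subset of volume less than $\eta$.
\end{lem}

\begin{lem}[the embedding]\label{lem:embed}
Let $d\ge2$, and let $\Pi\subset\IR^d$ be a $d$-dimensional rational polytope containing $[0,\frac12e_1]$. There is $\eta>0$ with the following property. For every polyhedral set $C$ of volume less than $\eta$, there is a finite set $Z$ of rational points such that $C\setminus Z$ embeds in the interior of $\Pi$.
\end{lem}

\subsection{Proof of the lemma of the cancellation}

\begin{proof}[Proof of Lemma~\ref{lem:cancel} (the cancellation)]
Let $\Pi_A$ and $\Pi_B$ be polytopes witnessing that $A$ and $B$ are roomy. After applying a unimodular map to each set, we may assume that both polytopes contain $[0,\frac12e_1]$. Their tangent cones at $\frac14e_1$ have the form $\IR\times K_A$ and $\IR\times K_B$, where $K_A$ and $K_B$ are full-dimensional cones in $\IR^{d-1}$.

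Choose a primitive integer vector in the interior of each of these two cones, and $U\in GL_{d-1}(\ZZ)$ taking the second vector to the first. Apply $(x_1,y)\mapsto(x_1,Uy)$ to $B$. Now $\Pi:=\Pi_A\cap\Pi_B$ is $d$-dimensional and contains $[0,\frac12e_1]$. Its interior $R$ lies in both $A$ and $B$.

Let $A':=A\setminus R$ and $B':=B\setminus R$. Then $[A']=[B']$, so $A'\sqcup C\sim B'\sqcup C$ for some $C$. By Lemmas~\ref{lem:shrink} and~\ref{lem:embed}, we may assume that $C$ embeds in $R$. Adding the rest of $R$ to both sides gives $A'\sqcup R\sim B'\sqcup R$, that is, $A\sim B$.
\end{proof}

\subsection{Proofs of the supporting lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:shrink} (the shrinking)]
Take $C$ disjoint from $A\cup B$, and let $\Phi:A\cup C\to B\cup C$ be a piecewise unimodular bijection. The fixed points of $\Phi$ in $C$ form a polyhedral set, which can be deleted from $C$. A polyhedral set $S\subseteq C$ with $\Phi(S)\cap S=\emptyset$ can also be deleted: use $\Phi\circ\Phi$ on $\Phi^{-1}(S)$, and $\Phi$ on the remaining points. One of these two operations applies to any single rational point, which proves the first assertion.

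Now suppose that $C$ has positive volume and no fixed points. Tile $\IR^d$ by half-open rational cubes so small that the points of $C$ sent out of their own cube make up at least half of its volume. Select each cube independently with probability $\frac12$. Let $S$ be the set of $x\in C$ such that the cube of $x$ is selected and that of $\Phi(x)$ is not. Then $\Phi(S)\cap S=\emptyset$, and the expected volume of $S$ is at least $\frac18$ of the volume of $C$. So we can delete at least this fraction of $C$. Repeating the procedure proves the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed} (the embedding)]
Fix a closed rational cube $W$ in the interior of $\Pi$, disjoint from $[0,\frac12e_1]$. Let $\lambda$ be its side length, and set $\eta:=\lambda^d/2^{d+1}$. Let $C$ have volume less than $\eta$. For large $n$, it is covered by fewer than $n^d/2$ closed grid cubes of side $\lambda/(2n)$. The cube $W$ contains $n^d$ disjoint open cubes of side $\lambda/n$. Reserve two of them for each grid cube.

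\medskip\noindent
\textbf{Step 1.} \emph{Shears, away from finitely many points.}

Let $K$ be a grid cube, with reserved cubes $W_1$ and $W_2$. The translations taking $K$ into $W_i$ form a nonempty open set. So there are linearly independent integer vectors $v_1,v_2$ and nonempty open rational intervals $I_1,I_2$ such that $K+sv_i\subset W_i$ for all $s\in I_i$.

Let $\mathcal A_i$ be the group of affine functions with integer coefficients that are constant in the direction $v_i$. For $\ell\in\mathcal A_i$, the shear $x\mapsto x+\ell(x)v_i$ is unimodular. Call the pair $(i,\ell)$ \emph{suitable} for $x$ if $\ell(x)\in I_i$.

Suppose that $x\in K$ has no suitable pair. For each $i$, the group $\{\ell(x):\ell\in\mathcal A_i\}$ contains $\ZZ$ and misses $I_i$. It thus equals $\frac1m\ZZ$ for some $m\le1/|I_i|$. The linear forms in $\mathcal A_1\cup\mathcal A_2$ span the dual of $\IR^d$, so $x$ is rational with bounded denominator. Hence such points form a finite set $Z_K$.

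Any compact polyhedral set $X\subseteq K\setminus Z_K$ embeds in $W_1\cup W_2$. Indeed, by compactness, some finite list of pairs contains a suitable pair for every point of $X$. Move each point by the shear of its first suitable pair. This map is piecewise unimodular. Two points with the same image use the same $i$, since $W_1$ and $W_2$ are disjoint, and so they lie on a line parallel to $v_i$. The pair used for either point is then suitable for the other. Thus the two pairs coincide, and so do the points.

\medskip\noindent
\textbf{Step 2.} \emph{Neighborhoods of the remaining points.}

Let $Z:=\bigcup_KZ_K$, and let $x\in Z$ have denominator $N$. We first move $x$ by a unimodular map to a point $p$ of $[0,\frac12e_1]$. If $N=1$, take $p=0$. Otherwise, a linear unimodular map takes $x$ to $ce_1/N$ with $c$ coprime to $N$. Translating by $e_2$ gives a point whose numerator $ce_1+Ne_2$ is primitive. This point can be mapped to $p=e_1/N$.

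Let $O$ be a closed orthant, and let $\Gamma$ be a nonempty open convex cone. We claim that some $U\in SL_d(\ZZ)$ satisfies
\[
 U\equiv\mathrm{Id}\pmod N\qquad\text{and}\qquad U(O\setminus\{0\})\subseteq\Gamma .
\]
The cone $\Gamma$ contains a lattice basis: extend a primitive vector of $\Gamma$ to a basis, and add large multiples of it to the other basis vectors. Hence some $U_0\in SL_d(\ZZ)$ satisfies the second condition. For each $i\ne j$, one of the elementary matrices $\mathrm{Id}\pm E_{ij}$ maps $O$ into itself. Modulo $N$, products of these matrices give the whole finite group $SL_d(\ZZ/N\ZZ)$. Choose such a product $U_1\equiv U_0^{-1}\pmod N$, and take $U=U_0U_1$. This proves the claim. The congruence ensures that the map $y\mapsto p+U(y-p)$ is unimodular.

Since $d\ge2$, the interior of the tangent cone of $\Pi$ at $p$ contains any finite number of disjoint open convex cones. Use a different one as $\Gamma$ for each orthant and each $x\in Z$ that is moved to $p$. In this way, a small punctured box around each $x$ is cut into at most $2^d$ pieces, and these are sent to disjoint sets close to $p$ in the interior of $\Pi$. If the boxes are small enough, the images near different points $p$ are disjoint, and all of them miss $W$.

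\medskip
Let $Y$ be the union of these open rational boxes, including their centers. Step~2 embeds $Y\setminus Z$ in the interior of $\Pi$, outside $W$. Step~1 embeds each compact set $K\setminus Y$ in its two reserved cubes. Together these sets cover $C\setminus Z$, which completes the proof.
\end{proof}

\section{Further directions}\label{sec:further}

The unions in Theorem~\ref{thm:scissors} are those required by the conjecture of Haase and McAllister, and they are not convex. For cubic graphs with $k\le4$, Theorem~\ref{thm:four} also gives a convex target, namely the corresponding polytope of $\Theta$, $K_4$, or $K_{3,3}$. We do not know whether one exists for larger $k$. For $\calQ_G$, Theorem~\ref{thm:four} reduces this to the following question.

\begin{question}
For $k\ge5$, is the Verlinde polynomial \eqref{eq:Qcubic} the Ehrhart polynomial of a lattice polytope?
\end{question}

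Our proof identifies the target simplices explicitly. It finds the cuts by compactness, however, and gives no useful bound on their number.

\begin{question}
For cubic $G$, is there a combinatorial rule that rearranges $\calQ_G$ into unimodular open simplices?
\end{question}

Finally, the conjecture of Haase and McAllister for arbitrary rational polytopes is not settled here. Steps~1 and~3 in the proof of Lemma~\ref{lem:classes} both use that every unit modulo $4$ is $\pm1$, and this has no analogue modulo $5$.

\end{document}
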